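\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\TPS}{\operatorname{TPS}}
\newcommand{\MMS}{\operatorname{MMS}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Gen}{\mathcal{L}}
\newcommand{\Bad}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\title{A Truthful-in-Expectation Mechanism with a Near-Optimal Share\\ for All but Logarithmically Many Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider truthful allocation of indivisible goods among $n$ agents with
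additive valuations. Ma, Tao, and Wang recently gave a mechanism that is
truthful-in-expectation (TIE) and ex-ante envy-free, and that always gives
each agent $1/6$ of her truncated proportional share (TPS). We strengthen
this guarantee. For every $\eps>0$ we construct a mechanism with the same
three properties under which, in every outcome, all but $O(\eps^{-4}\log n)$
agents receive at least $1/2-\eps$ of their TPS, and hence of their maximin
share. For the TPS, the constant $1/2$ is optimal even without incentive
constraints and with $o(n)$ exceptions. The assignment probabilities of our
mechanism depend on cardinal values, and this is unavoidable: with ordinal
probabilities, $1/2$ drops to at most $5/11$. We do not remove the exceptional
agents, and we do not claim polynomial running time.
\end{abstract}

\section{Introduction}

In fair division, a set of goods must be split among agents who value them
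differently. When the goods are indivisible, an agent cannot always be given
$1/n$ of her total value, so weaker benchmarks are used. The standard one is
Budish's \emph{maximin share} (MMS)~\cite{Bud11}. Babaioff, Ezra, and
Feige~\cite{BEF22} proposed the \emph{truncated proportional share} (TPS),
which is at least the MMS. They showed that the best fraction of the TPS that
can be promised to all agents is $n/(2n-1)$, which tends to $1/2$.

When valuations are private, such guarantees are meaningful only if agents
want to report honestly. Deterministic truthful mechanisms cannot guarantee a
constant fraction of the MMS, already for two agents~\cite{ABCM17}. Attention
has therefore moved to mechanisms that are \emph{truthful-in-expectation}
(TIE), with fairness still required in every outcome. Bu and Tao~\cite{BT25}
obtained $1/n$ of the MMS, and Babaioff, Feige, and Manaker Morag~\cite{BFM26}
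obtained $\Theta(1/\log n)$ of the TPS. Ma, Tao, and Wang~\cite{MTW26} reached
the constant $1/6$. A factor of three separates this from what is possible
without incentives.
\begin{quote}
\emph{How much of the gap between $1/6$ and $1/2$ is forced by truthfulness?}
\end{quote}
We show that, for all but logarithmically many agents, essentially none of it
is.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lllll@{}}
\toprule
Result & Every agent & All but $O(\eps^{-4}\log n)$ & Ex-ante & Poly.\ time\\
\midrule
\cite{BFM26} & $\Theta(1/\log n)$ & $\Theta(1/\log n)$ & proportional & yes\\
\cite{MTW26} & $1/6$ & $1/6$ & envy-free & yes\\
This work & $1/6$ & $1/2-\eps$ & envy-free & not claimed\\
\addlinespace
Upper bound & $1/2+o(1)$ & $1/2+o(1)$ & & \\
\bottomrule
\end{tabular}
\caption{Fractions of the TPS proved to hold in every outcome of a TIE
mechanism. The upper bounds hold even without incentive constraints.}
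\end{table}

\subsection{Our contribution}

\begin{theorem}[Main theorem]\label{thm:main}
Let $0<\eps\le1/4$, and consider $n\ge2$ agents with nonnegative additive
valuations. There is a number $k=O(\eps^{-4}\log n)$ and a TIE, ex-ante
envy-free mechanism such that every allocation $A$ in its support satisfies
\begin{enumerate}
\item $v_i(A_i)\ge\TPS_i/6$ for every agent $i$, and
\item $v_i(A_i)\ge(1/2-\eps)\TPS_i$ for all but at most $k$ agents.
\end{enumerate}
Moreover, each agent is among the exceptions in the second statement with
probability at most $k/n$.
\end{theorem}

The bound $k$ does not depend on the number of goods, and the hidden constant
is absolute (and large). Taking $\eps=1/\log n$ gives $1/2-o(1)$ of the TPS to
all but $O(\log^5n)$ agents. The proof also shows that there are no exceptions
at all unless the agents nearly agree on which goods are the most valuable
(Proposition~\ref{prop:case1}).

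Two negative results accompany the theorem. The constant $1/2$ cannot be
raised (Proposition~\ref{prop:half}). Also, the theorem fails for small $\eps$
if the assignment probabilities depend only on the agents' rankings, as they
do in~\cite{MTW26} and in the TIE mechanism of~\cite{BFM26} for general $n$
(Proposition~\ref{prop:ordinal}). The same argument shows that such
probabilities cannot support more than $(3-\sqrt5)/2<0.382$ of the TPS for
every agent when $n$ is large. This gives an upper bound for the first open
question of~\cite{MTW26}.

The ideal statement would give $1/2$ to \emph{every} agent. We fall short of
it: the exceptional agents are promised only the known $1/6$. In addition,
unlike~\cite{MTW26}, we give no polynomial-time algorithm for computing the
lottery.

\subsection{Technical overview}

\paragraph{Part 1: the fractional rule.}
We start from a variant of the top-set rule of~\cite{MTW26}. Each agent gets a
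\emph{ticket}, which is a uniformly random one of her $n$ best goods, and the
goods not used as tickets are divided equally. If $a$ of her $n$ possible
tickets are of low value, she is unhappy with probability $a/n$. She can
therefore afford a $1/a$ share of the leftover goods whenever she is unhappy,
and this is just enough for half of her TPS.

These shares add up to at most one on average, so no room is left for an agent
with small $a$, who needs a large share occasionally. We add a small truthful
trade, in which agents with large $a$ sell a fraction of their low tickets.
When there are many sellers, an agent with small $a$ can use what they sold
and needs no share at all.

\paragraph{Part 2: the exchange chain.}
The tickets must form a matching with exactly uniform marginals. Two further
properties are needed. The shares must fit in \emph{every} outcome, and an
agent's unhappiness must be only weakly correlated with which goods are left
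over. We construct a Markov chain on matchings in which the expectation of
every linear statistic approaches its target at rate exactly one. Its
stationary distribution has the right marginals and small correlations, but it
is sometimes overloaded.

\paragraph{Part 3: removing overloads.}
Conditioning on the absence of overload would change the marginals and destroy
truthfulness. Instead, we run the chain until the overload disappears, and we
weight the result by $e^{t}$, where $t$ is the elapsed time. The weight cancels
the rate-one drift, so all marginals are preserved exactly. Drift inequalities
then bound the effect on correlations. We use this device in two ways,
depending on whether every agent with small $a$ has enough to buy.

\subsection{Related work}

\paragraph{Truthful mechanisms.}
Our rule belongs to the scoring-rule family of Freeman, Witkowski, Vaughan, and
Pennock~\cite{FWVP24}, as does the rule of~\cite{MTW26}. The plan of giving an
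agent one top good and a share of the remainder that depends on her deficiency
is due to~\cite{BFM26}. They use it to obtain $1/4$ when deficiencies are
public. They also obtain $\Omega(1/\log\log n)$ with an almost-TIE mechanism,
which gives up truthfulness on a rare overload event. For two agents, their
$2/3$ guarantee is optimal, and Babaioff and Frosh~\cite{BF26} show that for
$n\ge3$ no TIE mechanism exceeds $9/10$ of the MMS.

\paragraph{Share-based fairness.}
Without incentives, Ezra and Garbuz~\cite{EG26} give the full MMS to all but
$O(\sqrt{n\log n})$ agents, and Feige and Grinberg~\cite{FG26} show that the
best MMS approximation tends to one as $n$ grows.

\paragraph{Markov chain tools.}
When all agents have the same top set, our chain is the random transposition
walk. Its drift identity is the linearity condition from Stein's method of
exchangeable pairs, whose use for concentration is due to
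Chatterjee~\cite{Cha07}. Our supermartingale estimates are of the standard
Foster--Lyapunov type~\cite{MT09}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes the model and recalls two rounding tools.
Section~\ref{sec:rule} defines the fractional rule, and
Section~\ref{sec:chain} develops the exchange chain. Section~\ref{sec:proof}
proves Theorem~\ref{thm:main} and its tightness. Section~\ref{sec:ordinal}
shows that cardinal information is needed in the rule.

\section{Preliminaries}\label{sec:prelim}

There is a set $N$ of $n$ agents and a set $M$ of $m$ goods. Agent $i$ has a
nonnegative additive valuation $v_i$. An \emph{allocation} is a partition
$(A_i)_{i\in N}$ of $M$. A \emph{fractional suballocation} is a nonnegative
matrix $y=(y_{ig})$ whose columns sum to at most one; it is a \emph{fractional
allocation} if they sum to exactly one. We write
$v_i(y_i)=\sum_gy_{ig}v_i(g)$. A lottery \emph{implements} $y$ if each agent
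$i$ receives each good $g$ with probability $y_{ig}$.

A mechanism maps reported valuations to a lottery over allocations. It is
\emph{TIE} if reporting $v_i$ maximizes agent $i$'s expected value, whatever
the others report. It is \emph{ex-ante envy-free} if
$\E[v_i(A_i)]\ge\E[v_i(A_j)]$ for all $i,j$. Both properties depend only on
the fractional allocation that is implemented.

\subsection{Fairness}
The share $\TPS_i$ is the largest $t\ge0$ with
$\sum_g\min\{v_i(g),t\}=nt$. It satisfies $\TPS_i\ge\MMS_i$~\cite{BEF22}. We
use the following result when $n$ is small.

\begin{theorem}[\cite{MTW26}, Theorem 1.1]\label{thm:mtw}
For all $n$ and $m$ there is a TIE, ex-ante envy-free mechanism that gives
every agent $i$ at least $\TPS_i/6$ in every outcome.
\end{theorem}

We fix the parameters
\begin{equation}\label{eq:params}
\eta=\frac\eps3,\quad
K=\Bigl\lceil\frac{4000\ln n}{\eta^{2}}\Bigr\rceil,\quad
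K_1=\frac{8K}{\eta},\quad
K_2=\Bigl\lceil\frac{10^7K_1}{\eta}\Bigr\rceil,\quad
k=24000K_2 .
\end{equation}
If $n\le k$, Theorem~\ref{thm:mtw} implies Theorem~\ref{thm:main}. The same is
true if $m<n$, since then every TPS is zero. So we assume $m\ge n>k$.

Agent $i$ ranks the goods as $g_{i,1},g_{i,2},\dots$ by decreasing value, with
ties broken by index. Her \emph{top set} $T_i$ consists of the first $n$
goods, and $b_i=v_i(g_{i,n})$. For $0\le a\le n$, let $W_i(a)$ be the value of
all goods after the first $n-a$. The equation defining the TPS gives
$n\TPS_i\le(n-a)\TPS_i+W_i(a)$, that is,
\begin{equation}\label{eq:tps}
W_i(a)\ge a\,\TPS_i .
\end{equation}
Let $u_i$ be the additive valuation with $u_i(g)=\min\{v_i(g),b_i\}$. It equals
$b_i$ on each good of $T_i$, and $u_i(M)=nb_i+W_i(0)$. Hence
\begin{equation}\label{eq:pool}
u_i(M\setminus R)\ge W_i(0)\qquad\text{for every set $R$ of $n$ goods.}
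\end{equation}

\subsection{Rounding and completion}
The next two lemmas are known in essence~\cite{BCKM13,BEF22,BFM26,MTW26}.

\begin{lemma}\label{lem:round}
Every fractional suballocation $y$ is implemented by a lottery over disjoint
bundles $(A_i)$ with the following properties, for every outcome and every
agent $i$.
\begin{enumerate}
\item[(a)] If $y_i$ has mass at least one on a prefix of her ranking, then
$A_i$ contains a good of that prefix.
\item[(b)] $v_i(A_i)\ge u_i(y_i)-b_i$.
\item[(c)] If all entries of $y_i$ are multiples of $1/r$ for a positive
integer $r$, then $v_i(A_i)\ge u_i(y_i)-(1-1/r)b_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The columns of $y$ form one laminar family, and the prefixes of the agents'
rankings form another. By~\cite{BCKM13}, $y$ can therefore be implemented so
that the number of goods an agent receives from any prefix is at least the
floor of her mass on it. This gives (a). Along her ranking, $u_i$ is
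nonincreasing, nonnegative, and at most $b_i$. Summation by parts shows that
$u_i(y_i)-u_i(A_i)$ is at most $b_i$ times the largest fractional part of a
prefix mass. Since $v_i\ge u_i$, this gives (b) and (c).
\end{proof}

\begin{lemma}\label{lem:complete}
Let $x$ be a fractional allocation. A lottery that implements some
$\bar y\le x$ can be turned into a lottery over allocations that implements
$x$, by only adding goods to bundles.
\end{lemma}
\begin{proof}
Good $g$ is unassigned with probability $\sum_i(x_{ig}-\bar y_{ig})$. When this
happens, give it to agent $i$ with probability proportional to
$x_{ig}-\bar y_{ig}$.
\end{proof}

\section{The fractional rule, deficient agents, and budgets}\label{sec:rule}

\subsection{High goods and deficient agents}

\begin{definition}
The \emph{deficiency} $a_i$ of agent $i$ is the least $a\in\{0,\dots,n-1\}$
such that
\begin{equation}\label{eq:stop}
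v_i(g_{i,n-a})\ge\frac{W_i(a+1)}{2a+2},
\end{equation}
and $a_i=n$ if there is no such $a$. Her set $H_i$ of \emph{high goods}
consists of her first $n-a_i$ goods. She is \emph{deficient} if $a_i\ge1$, and
then we put $\tau_i=W_i(a_i)/a_i$.
\end{definition}

Define positive numbers $\delta_0,\delta_1,\dots$ by $\delta_{K_2}=1$ and
$\delta_{a+1}=\bigl(1-\frac1{2a+2}\bigr)\delta_a$. Since
$\frac a{a+1}\le\bigl(\frac{2a+1}{2a+2}\bigr)^2\le\frac{a+1}{a+2}$, we have
\begin{equation}\label{eq:delta}
\frac{K_2}{a}\le\delta_a^2\le\frac{K_2+1}{a+1}\qquad(a\ge K_2).
\end{equation}

\begin{lemma}\label{lem:high}
For every agent $i$:
\begin{enumerate}
\item[(a)] every good of $H_i$ is worth at least $\TPS_i/2$;
\item[(b)] if $a_i\ge1$, then $\tau_i\ge\TPS_i$, $b_i<\tau_i/2$, and
$W_i(0)>a_i\tau_i/2$;
\item[(c)] $\delta_aW_i(a)$ is decreasing in $a$ up to $a_i$ and nondecreasing
from $a_i$ on.
\end{enumerate}
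\end{lemma}
\begin{proof}
Part (a) follows from \eqref{eq:stop} at $a=a_i$ and \eqref{eq:tps}. For (b),
\eqref{eq:tps} gives $\tau_i\ge\TPS_i$. Condition \eqref{eq:stop} fails at
$a_i-1$, so each of the $a_i$ goods of $T_i\setminus H_i$ is worth less than
$\tau_i/2$. Removing them from $W_i(a_i)=a_i\tau_i$ leaves $W_i(0)$.

For (c), use $W_i(a+1)=W_i(a)+v_i(g_{i,n-a})$. Condition \eqref{eq:stop} is
then equivalent to $\delta_aW_i(a)\le\delta_{a+1}W_i(a+1)$, and also to
$(2a+1)v_i(g_{i,n-a})\ge W_i(a)$. If the last inequality holds for
$a\le n-2$, then
$(2a+3)v_i(g_{i,n-a-1})\ge(2a+2)v_i(g_{i,n-a})\ge W_i(a+1)$, so it holds for
$a+1$.
\end{proof}

\subsection{The top-set rule with sales}

Each agent chooses a \emph{payment} from the fixed menu
\[
\mathcal D=\bigl\{\ind_{M\setminus S}:|S|=n\bigr\}\cup
\bigl\{\delta_a\ind_{M\setminus S}:K_2<a\le n,\ |S|=n-a\bigr\}
\subseteq[0,1]^M .
\]
Agent $i$ is a \emph{seller} if $a_i>K_2$ and
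$\delta_{a_i}W_i(a_i)\le W_i(0)$. Put $d_i=\delta_{a_i}\ind_{M\setminus H_i}$
for a seller, and $d_i=\ind_{M\setminus T_i}$ for any other agent.

\begin{lemma}\label{lem:menu}
The payment $d_i$ minimizes $v_i(d)$ over $d\in\mathcal D$. Every agent with
$a_i\ge5K_2$ is a seller.
\end{lemma}
\begin{proof}
The cheapest payment of the first kind costs $W_i(0)$. The cheapest one of the
second kind with parameter $a$ costs $\delta_aW_i(a)$. If $a_i>K_2$, this cost
is smallest at $a=a_i$ by Lemma~\ref{lem:high}(c). If $a_i\le K_2$, it is at
least $\delta_{K_2}W_i(K_2)\ge W_i(0)$. This proves the first claim. If
$a_i\ge5K_2$, then $\delta_{a_i}\le1/2$ by \eqref{eq:delta}, while
$W_i(0)>W_i(a_i)/2$ by Lemma~\ref{lem:high}(b).
\end{proof}

Our fractional rule is
\begin{equation}\label{eq:x}
x_{ig}=\frac1n\Bigl(1+s_{ig}-\frac1n\sum_{j\in N}s_{jg}\Bigr),
\qquad\text{where } s_i=(1-\eta)\ind_{T_i}+\eta(\ind_M-d_i).
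\end{equation}

\begin{proposition}\label{prop:truthful}
The matrix $x$ is a fractional allocation, and any mechanism implementing it
is TIE and ex-ante envy-free.
\end{proposition}
\begin{proof}
Since $s_i\in[0,1]^M$, the entries of $x$ are nonnegative, and its columns sum
to one. Any report leads to a score of the form
$(1-\eta)\ind_S+\eta(\ind_M-d)$ with $|S|=n$ and $d\in\mathcal D$. By
Lemma~\ref{lem:menu}, the truthful score $s_i$ has the largest $v_i$-value
among these. Row $x_i$ equals $\frac{n-1}{n^2}s_i$ plus a vector that does not
depend on $i$'s report, which gives truthfulness. Finally,
$v_i(x_i)-v_i(x_j)=(v_i(s_i)-v_i(s_j))/n\ge0$.
\end{proof}

Let $w_g=|\{j:g\notin T_j\}|/n$ and $\bar d_g=\frac1n\sum_jd_{jg}$. Expanding
\eqref{eq:x} gives
\begin{equation}\label{eq:budget}
x_{ig}=\underbrace{\frac{(1-\eta)\ind[g\in T_i]+\eta(1-d_{ig})}n}_{\text{ticket budget}}
+\underbrace{\frac{(1-\eta)w_g}n}_{\text{pool budget}}
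+\underbrace{\frac{\eta\bar d_g}n}_{\text{trade budget}} .
\end{equation}
The ticket budget is nonnegative, and it is at least $(1-\eta)/n$ on $T_i$. It
equals $1/n$ on $H_i$, and on all of $T_i$ if $i$ is not a seller.

\section{Implementation via an exchange chain}\label{sec:chain}

\subsection{The chain}

A \emph{state} consists of distinct goods $\mu_i\in T_i$, called
\emph{tickets}, and a \emph{mark} $r_i\in M\cup\{\bot\}$ for each agent. States
exist because $|T_i|=n$. Let $R$ be the set of tickets; the other goods are
\emph{free}.

For each state and each agent $i$, fix a bijection $\omega_i:N\to T_i$ with
$\omega_i(j)=\mu_j$ whenever $\mu_j\in T_i$. The remaining agents are thus
mapped to the free goods of $T_i$. Each unordered pair $\{i,j\}$ of distinct
agents contributes the following \emph{moves}.
\begin{itemize}
\item If $\mu_j\in T_i$ or $\mu_i\in T_j$, there is one joint move, in which
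$i$ takes $\omega_i(j)$ and $j$ takes $\omega_j(i)$.
\item Otherwise there are two single moves. In one, $i$ takes the free good
$\omega_i(j)$. In the other, $j$ takes the free good $\omega_j(i)$.
\end{itemize}
An agent who moves gives up her old ticket. Her mark is reset to the good that
becomes free in this move, or to $\bot$ if there is none.

A joint move is either a swap, or one agent takes the other's ticket while the
other takes a free good. So tickets stay distinct, and a move frees at most
one good and occupies at most one free good. By construction,
\begin{equation}\label{eq:once}
\text{for each $i$ and each $g\in T_i\setminus\{\mu_i\}$, exactly one move
gives $g$ to $i$.}
\end{equation}

Let every move occur at rate $1/n$, in continuous time. The total rate is less
than $n$. For functions $F,F'$ of the state, let $\Delta F$ be the change
caused by a move, and write
\[
\Gen F=\frac1n\sum_{\text{moves}}\Delta F,\qquad
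\Gamma(F,F')=\frac1n\sum_{\text{moves}}\Delta F\,\Delta F' .
\]
Fix a stationary distribution $\sigma$ of this finite chain. Then
$\E_\sigma\Gen F=0$ for every $F$.

Let $I_{ig}=\ind[\mu_i=g]$ for $g\in T_i$, and let $J_g=\ind[g\text{ is
free}]$. A \emph{linear statistic} is an affine combination $Y$ of the
$I_{ig}$. Its \emph{target} $\bar Y$ is obtained by replacing each $I_{ig}$ by
$1/n$. For example, $J_g=1-\sum_{i:g\in T_i}I_{ig}$ has target $w_g$. A
distribution over states is \emph{exact} if every linear statistic has
expectation equal to its target.

\begin{lemma}\label{lem:drift}
For linear statistics $Y$ and $Y'$:
\begin{enumerate}
\item[(a)] $\Gen Y=\bar Y-Y$; in particular, $\sigma$ is exact;
\item[(b)] $\Gen\bigl[(Y-\bar Y)(Y'-\bar Y')\bigr]
=-2(Y-\bar Y)(Y'-\bar Y')+\Gamma(Y,Y')$, and so
$\Cov_\sigma(Y,Y')=\frac12\E_\sigma\Gamma(Y,Y')$;
\item[(c)] a $0$--$1$ linear statistic $\xi$ turns on at rate $\bar\xi$ when it
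is off, and turns off at rate $1-\bar\xi$ when it is on. Its expected rate of
change under $\sigma$ is therefore at most $2\bar\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:once}, $\Gen I_{ig}$ equals $1/n$ if $I_{ig}=0$ and $-(n-1)/n$ if
$I_{ig}=1$. This proves (a) by linearity. Part (b) follows from the product
rule $\Gen(FF')=F\Gen F'+F'\Gen F+\Gamma(F,F')$. Part (c) restates (a) for a
function with two values.
\end{proof}

\subsection{Removing bad states}

For a set $\Bad$ of states, let $\Bad^+$ consist of $\Bad$ and all states
reachable from it in one move.

\begin{lemma}\label{lem:repair}
Suppose that some function $h$ is positive on $\Bad^+$ and satisfies
$(1+\Gen)h\le0$ on $\Bad$. Then there is an exact distribution $\nu$,
supported outside $\Bad$, with the following property. If $F\ge0$, and $V$
satisfies $V\ge F$ on $\Bad^+$ and $(1+\Gen)V\le0$ on $\Bad$, then
\[
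\E_\nu F\le\E_\sigma\bigl[F\,\ind_{\Bad^c}+V\,\ind_{\Bad}\bigr].
\]
\end{lemma}
\begin{proof}
Run the chain $(S_t)$ from $S_0\sim\sigma$, and let $t^*\ge0$ be the first time
at which it is outside $\Bad$. If $(1+\Gen)V\le0$ on $\Bad$, Dynkin's formula
gives
\begin{equation}\label{eq:dynkin}
\E\bigl[e^{t\wedge t^*}V(S_{t\wedge t^*})\mid S_0\bigr]\le V(S_0)
\qquad\text{for all }t\ge0,
\end{equation}
with equality if $(1+\Gen)V=0$. A path that starts in $\Bad$ stays in $\Bad^+$
up to and including time $t^*$, and $h$ is bounded below there by a positive
constant. So \eqref{eq:dynkin} with $V=h$ and monotone convergence show that
$Z=\E e^{t^*}$ is finite. Clearly $Z\ge1$. Define
\[
\nu(S)=\frac1Z\,\E\bigl[e^{t^*}\ind[S_{t^*}=S]\bigr].
\]
By dominated convergence, we may let $t\to\infty$ in \eqref{eq:dynkin}. For a
linear statistic $Y$ we have $(1+\Gen)(Y-\bar Y)=0$. Hence
$Z\,\E_\nu[Y-\bar Y]=\E_\sigma[Y-\bar Y]=0$, and $\nu$ is exact.

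Finally, $\E[e^{t^*}F(S_{t^*})\mid S_0]$ equals $F(S_0)$ if $S_0\notin\Bad$,
and is at most $V(S_0)$ if $S_0\in\Bad$. Take expectations and use $Z\ge1$.
\end{proof}

\subsection{Concentrated statistics}

The first application forces many statistics to be close to their targets in
every state, while barely changing $\sigma$.

\begin{lemma}\label{lem:conc}
Consider at most $2n$ statistics $Y$, each a linear combination of the
$I_{ig}$ and $J_g$ with coefficients in $[0,1]$. For each of them let
$U_Y=\max\{\bar Y,K\}$. There is an exact distribution $\nu$ such that
\begin{enumerate}
\item[(a)] $|Y-\bar Y|\le\eta U_Y$ for each of these $Y$, in every state of its
support;
\item[(b)] $\E_\nu F\le\E_\sigma F+n^{-10}$ for every $F$ with values in
$[0,1]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $Y$ and a sign. Put $D=\pm(Y-\bar Y)$, $U=U_Y$, $\theta=\eta/100$, and
$\varphi=\exp(\theta(D-\eta U))$. A move turns on at most three of the
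indicators $I_{ig},J_g$ and turns off at most three, so $|\Delta Y|\le3$. By
Lemma~\ref{lem:drift}(c),
\[
\Gamma(Y,Y)\le\frac3n\sum_{\text{moves}}|\Delta Y|\le3(Y+\bar Y).
\]
If $D\ge\eta U/2$, then $Y+\bar Y\le2U+D\le5D/\eta$. Using $e^s\le1+s+s^2$ for
$|s|\le1$, we get
\[
\Gen\varphi\le\varphi\Bigl(-\theta D+\frac{15\theta^2D}\eta\Bigr)
=-0.85\,\theta D\,\varphi\le-2\varphi,
\]
because $\theta D\ge\eta^2K/200\ge20\ln n$. If $D<\eta U/2$, then
$\varphi\le n^{-20}$. A move at most doubles $\varphi$, so
$\Gen\varphi\le n\varphi$. In both cases $\Gen\varphi\le-2\varphi+2n^{-19}$.

Let $h$ be the sum of these at most $4n$ functions $\varphi$. Then
$\Gen h\le-2h+8n^{-18}$, and so $\E_\sigma h\le4n^{-18}$. Let
$\Bad=\{h\ge1\}$. We have $(1+\Gen)h\le0$ on $\Bad$, and $h\ge1/2$ on
$\Bad^+$. Apply Lemma~\ref{lem:repair}. Outside $\Bad$ every $\varphi$ is less
than one, which gives (a). Taking $V=2h$ gives (b).
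\end{proof}

\subsection{A bounded load}

The second application handles a load whose individual terms can be as large
as its mean. Overloads are no longer rare, and correlations grow by a constant
factor.

\begin{lemma}\label{lem:load}
Let $\ell_{ig}\in[0,1]$ for $g\in T_i$, with $\frac1n\sum_{i,g}\ell_{ig}\le1$,
and let $B_i\subseteq T_i$ for each $i$. There is an exact distribution $\nu$
such that $\sum_i\ell_{i,\mu_i}\le4.8$ in every state of its support, and
\[
\Pr_\nu\bigl[\mu_i\in B_i,\ g\text{ is free},\ g\ne r_i\bigr]
\le4.5\cdot\frac{|B_i|}n\cdot w_g\qquad\text{for all $i$ and $g$.}
\]
\end{lemma}
\begin{proof}
Let $G$ be $\sum_i\ell_{i,\mu_i}$ plus the nonnegative constant that makes
$\bar G=1$. Put $Q=(G-1)^2$ and $\Gamma=\Gamma(G,G)$. Then $|\Delta G|\le2$,
$\Gen G=1-G$, and $\Gen Q=-2Q+\Gamma$.

\emph{Moments.} For each move, $(\Delta G)^2$ is at most the square of the
load of the new tickets plus the square of the load of the old tickets. By
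\eqref{eq:once}, the new tickets contribute at most
$\frac2n\sum_{i,g}\ell_{ig}^2\le2$ to $\Gamma$. Each agent takes part in $n-1$
moves, and each pair in at most one joint move, so the old tickets contribute
at most $G+G^2/n$. Since $n\ge100$,
\begin{equation}\label{eq:gamma}
\Gamma\le2+G+G^2/100 .
\end{equation}
Thus $2\E_\sigma Q\le3+(1+\E_\sigma Q)/100$, which gives $\E_\sigma Q\le1.52$.

Let $\xi$ be a $0$--$1$ linear statistic. By Lemma~\ref{lem:drift}(b,c),
$\Cov_\sigma(\xi,G)\le2\bar\xi$, so $\E_\sigma[\xi G]\le3\bar\xi$. Next,
\[
\Gen(\xi Q)=\xi\,\Gen Q+\frac1n\sum_{\text{moves}}\Delta\xi\,(Q+\Delta Q)
\le\xi(\Gamma-2Q)+\bar\xi\,(\sqrt Q+2)^2 .
\]
Take expectations under $\sigma$, and use \eqref{eq:gamma}, $G^2\le2Q+2$, and
$\E_\sigma(\sqrt Q+2)^2\le(\sqrt{1.52}+2)^2\le10.46$. We get
$1.98\,\E_\sigma[\xi Q]\le15.48\,\bar\xi$, and hence
\begin{equation}\label{eq:xiQ}
\E_\sigma[\xi Q]\le8\bar\xi .
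\end{equation}

\emph{The joint event.} Fix $i$ and $g$. Write $z=\ind[\mu_i\in B_i]$,
$p=\bar z=|B_i|/n$, $J=J_g$, $w=w_g$, and $X=zJ\,\ind[g\ne r_i]$. We claim that
\begin{equation}\label{eq:X}
(1+\Gen)X\le pJ+wz .
\end{equation}
If $X=1$, then $z$ turns off at rate $1-p$, so the left side is at most
$p=pJ$. Suppose $X=0$. A move involving $i$ can turn $X$ on only if it gives
her a ticket in $B_i$ and $g$ was already free, since a good freed by this move
becomes her mark. Such moves have total rate at most $pJ$. A move not involving
$i$ can turn $X$ on only if $z=1$ and the move frees $g$. Such moves have total
rate at most $wz$. This proves \eqref{eq:X}, which implies
$\E_\sigma X\le2pw$.

\emph{The comparison function.} Let $\Bad=\{G>4.8\}$, so that $G>2.8$ on
$\Bad^+$. The function $h=G-1$ satisfies the hypothesis of
Lemma~\ref{lem:repair}; let $\nu$ be the resulting distribution. Define
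\[
\psi=\frac{G-2.8}{1.8},\qquad
\psi^+=\frac{G-0.8}{1.8},\qquad
\chi=\frac23(G-1)(G-2.8).
\]
For every $0$--$1$ linear statistic $\xi$,
\begin{equation}\label{eq:psi}
(1+\Gen)(\xi\psi)\le-\xi+\bar\xi\,\psi^+\qquad\text{on }\Bad .
\end{equation}
Indeed, if $\xi=0$, it turns on at rate $\bar\xi$, and after any move the value
of $\psi$ is at most $\psi^+$. If $\xi=1$, the moves that turn it off have
total rate $1-\bar\xi\le1$, and each lowers $G$ by at most $2$. The other moves
therefore contribute at most $(1-G)+2\le-1.8$ to $\Gen G$. So the left side of
\eqref{eq:psi} is at most $\psi-(1-\bar\xi)\psi-1\le\bar\xi\psi^+-1$.

Since $\chi=\frac23\bigl(Q-1.8(G-1)\bigr)$, we have
$(1+\Gen)\chi=\frac23(\Gamma-Q)$. By \eqref{eq:gamma},
\begin{equation}\label{eq:chi}
(1+\Gen)\chi\le-\tfrac23\bigl(0.99G^2-3G-1\bigr)\le-2\psi^+
\qquad\text{on }\Bad .
\end{equation}
The last step is the inequality $0.99G^2-\frac{14}3G+\frac13\ge0$, which holds
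for $G\ge4.8$.

Now let $V=X+(pJ+wz)\psi+pw\chi$. On $\Bad^+$ we have $\psi,\chi\ge0$, so
$V\ge X$. On $\Bad$, inequalities \eqref{eq:X}, \eqref{eq:psi}, and
\eqref{eq:chi} give
\[
(1+\Gen)V\le(pJ+wz)+p(-J+w\psi^+)+w(-z+p\psi^+)-2pw\psi^+=0 .
\]
Also $\psi\le Q/12$ and $\chi\le2Q/3$ on $\Bad$. Lemma~\ref{lem:repair} and
\eqref{eq:xiQ} yield
\[
\E_\nu X\le\Bigl(2+\frac{8+8}{12}+\frac23\cdot1.52\Bigr)pw\le4.5\,pw .\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

For each profile we choose an exact distribution $\nu$ and assign to each state
a fractional suballocation $y$, in such a way that $\E_\nu y\le x$. The
mechanism samples a state, rounds $y$ by Lemma~\ref{lem:round}, and completes
the result by Lemma~\ref{lem:complete}.

Let $z_i=\ind[\mu_i\notin H_i]$, with target $p_i=a_i/n$. Agent $i$ is
\emph{unhappy} in a state if $z_i=1$, and \emph{happy} otherwise. A happy agent
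always receives her whole ticket and nothing else in $y$. This fits her ticket
budget, and it is worth at least $\TPS_i/2$ by Lemma~\ref{lem:high}(a).

Call agent $i$ \emph{tight} if $1\le a_i<K$, and \emph{loose} if $a_i\ge K$.
Every seller is loose. The \emph{supply} of a tight agent $i$ is
\begin{equation}\label{eq:supply}
\gamma_i=\sum_{g\in H_i}\Bigl(w_g+\frac1n
\sum_{\substack{j\text{ seller}\\ g\in T_j\setminus H_j}}\delta_{a_j}\Bigr).
\end{equation}
It is the expected amount of her high goods that are free or held by an unhappy
seller, where seller $j$'s ticket is counted with weight $\delta_{a_j}$.

\subsection{Case 1: every tight agent has a large supply}

\begin{proposition}\label{prop:case1}
If $\gamma_i\ge K_1$ for every tight agent $i$, then $x$ can be implemented so
that every agent $i$ receives at least $(1/2-\eps)\TPS_i$ in every outcome.
\end{proposition}
\begin{proof}
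\emph{Thinning.} Let $i$ be deficient, and let $\xi$ range over all the
indicators $I_{jg}$ and $J_g$. Put
\[
\rho_i(\xi)=\min\Bigl\{1,\frac{p_i\bar\xi}{\E_\sigma[z_i\xi]}\Bigr\},
\]
with $\rho_i(\xi)=1$ if the denominator is zero. Then
$(1-\rho_i(\xi))\bar\xi\le\Cov_\sigma(z_i,\xi)^+/p_i$, where $s^+=\max\{s,0\}$.
In any move, at most three of the indicators change in a given direction, so
$\sum_\xi(\Delta z_i\Delta\xi)^+\le3|\Delta z_i|$. Lemma~\ref{lem:drift}(b,c)
gives $\sum_\xi\Cov_\sigma(z_i,\xi)^+\le3p_i$. Therefore
\begin{equation}\label{eq:thin}
\sum_\xi\bigl(1-\rho_i(\xi)\bigr)\bar\xi\le3 .
\end{equation}

\emph{The distribution.} For a tight agent $i$ and $g\in H_i$, let
\[
Y_{ig}=\rho_i(J_g)J_g+
\sum_{\substack{j\text{ seller}\\ g\in T_j\setminus H_j}}
\rho_i(I_{jg})\,\delta_{a_j}I_{jg},
\qquad Y_i=\sum_{g\in H_i}Y_{ig}.
\]
We have $Y_{ig}\le1$ in every state, and $\bar Y_i\ge K_1-3\ge K$ by
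\eqref{eq:thin}. For a loose agent $i$, let
$Z_i=\sum_g(1-\rho_i(J_g))J_g$; its target is at most $3$. Apply
Lemma~\ref{lem:conc} to all $Y_i$ and $Z_i$, and to the two statistics
$\sum_{i\text{ loose}}Kz_i/a_i$ and $\sum_{i\text{ tight}}z_i$, whose targets
are at most $K$. In every state of the support of $\nu$,
\begin{equation}\label{eq:good1}
\sum_{i\text{ loose}}\frac{z_i}{a_i}\le1+\eta,\qquad
\sum_{i\text{ tight}}z_i\le2K,\qquad
Y_i\ge\frac{K_1}2,\qquad Z_i\le2\eta K .
\end{equation}
Moreover,
\begin{equation}\label{eq:corr}
\rho_i(\xi)\,\E_\nu[z_i\xi]\le(1+\eta)\,p_i\bar\xi .
\end{equation}
If $\bar\xi=0$, this holds by exactness. Otherwise $p_i$, $\bar\xi$, and $\eta$
are all at least $1/n$, and it follows from Lemma~\ref{lem:conc}(b).

\emph{The suballocation.} An unhappy loose agent $i$ receives the fraction
$1-\eta$ of her ticket and the fraction $(1-3\eta)\rho_i(J_g)/a_i$ of each free
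good $g$. An unhappy tight agent $i$ receives the fraction $Y_{ig}/Y_i$ of each
$g\in H_i$, and nothing else.

\emph{Capacity.} By \eqref{eq:good1}, the unhappy tight agents together take at
most $4K/K_1=\eta/2$ of any good. They take only free goods and tickets of
unhappy sellers. An unhappy seller leaves the fraction $\eta$ of her ticket. A
free good is used to extent at most $(1-3\eta)(1+\eta)+\eta/2\le1$. So $y$ is a
fractional suballocation.

\emph{Budgets.} By exactness, every use of an agent's own ticket fits her
ticket budget in \eqref{eq:budget}. By \eqref{eq:corr}, a loose agent's
expected share of $g$ as a free good is at most
$(1-3\eta)(1+\eta)w_g/n$, which fits her pool budget. For a tight agent $i$,
the expected amount of $g\in H_i$ that she takes while unhappy is at most
\[
\frac2{K_1}\,\E_\nu[z_iY_{ig}]
\le\frac2{K_1}(1+\eta)\frac Kn\,(w_g+\bar d_g)
\le\frac\eta{2n}(w_g+\bar d_g).
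\]
This fits her pool and trade budgets together. Hence $\E_\nu y\le x$.

\emph{Values.} An unhappy tight agent has mass one on $H_i$, so she receives a
high good by Lemma~\ref{lem:round}(a). For an unhappy loose agent,
\eqref{eq:pool} and \eqref{eq:good1} give
\[
u_i(y_i)\ge(1-\eta)b_i+\frac{1-3\eta}{a_i}\bigl(W_i(0)-2\eta Kb_i\bigr).
\]
By Lemma~\ref{lem:round}(b), Lemma~\ref{lem:high}(b), and $K\le a_i$,
\[
v_i(A_i)\ge\bigl((1-3\eta)(1-2\eta)-\eta\bigr)\frac{\tau_i}2
\ge(1-6\eta)\frac{\tau_i}2\ge\Bigl(\frac12-\eps\Bigr)\TPS_i .\qedhere
\]
\end{proof}

\subsection{Case 2: some tight agent has a small supply}

In this case the sellers are few, so nearly all of the free goods can be used
for the other agents.

\begin{proposition}\label{prop:case2}
If $\gamma_i<K_1$ for some tight agent $i$, then $x$ can be implemented with
all the ex-post guarantees of Theorem~\ref{thm:main}.
\end{proposition}
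\begin{proof}
\emph{Structure of the profile.} Let $H^*$, $a^*<K$, and $\gamma^*<K_1$ be the
high set, deficiency, and supply of this agent. Since $\sum_g(1-w_g)=n$ and
$|H^*|=n-a^*$,
\begin{equation}\label{eq:outside}
\sum_{g\notin H^*}(1-w_g)=a^*+\sum_{g\in H^*}w_g\le2K_1 .
\end{equation}
Consider a seller $j$. Each $g\in H^*\setminus H_j$ contributes at least
$\delta_{a_j}/n$ to $\gamma^*$ on her account: through $w_g$ if $g\notin T_j$,
and through the inner sum in \eqref{eq:supply} otherwise. There are at least
$a_j-a^*\ge a_j/2$ such goods. By \eqref{eq:delta}, her total contribution is
at least $K_2/(2n)$. So the number of sellers is at most
$2K_1n/K_2\le10^{-6}n$.

\emph{The distribution.} For a non-seller $i$, let
$B_i=\{g\in T_i:v_i(g)<\TPS_i/6\}$ and $c_i=|B_i|$. For a seller, let
$B_i=\emptyset$. Define the linear statistics
\[
L_0=\sum_{i:\,c_i\ge1}\frac{\ind[\mu_i\in B_i]}{c_i},\quad
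L_1=10^6\!\!\sum_{j\text{ seller}}\frac{z_j}{a_j},\quad
L_2=\frac{|R\setminus H^*|}{2K_1},\quad
L_3=\!\!\sum_{i\text{ non-seller}}\frac{z_i}{5K_2}.
\]
Each is a combination of the $I_{ig}$ with coefficients in $[0,1]$, and each
has target at most one. For $L_1$ this follows from the bound on the number of
sellers, for $L_2$ from \eqref{eq:outside}, and for $L_3$ from
Lemma~\ref{lem:menu}. Apply Lemma~\ref{lem:load} to the sets $B_i$ and the load
$0.99L_0+10^{-3}(L_1+L_2+L_3)$. In every state of the support of $\nu$,
\begin{equation}\label{eq:good2}
\frac{L_0}5\le0.97,\qquad
\sum_{j\text{ seller}}\frac{z_j}{a_j}\le0.005,\qquad
|R\setminus H^*|\le9600K_1,\qquad
\sum_{i\text{ non-seller}}z_i\le k .
\end{equation}

\emph{The suballocation.} A non-seller $i$ receives her whole ticket. If
$\mu_i\in B_i$, she also receives the fraction $1/(5c_i)$ of each free good
other than $r_i$. An unhappy seller $j$ receives the fraction $1-\eta$ of her
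ticket and the fraction $(1-\eta)w_g/a_j$ of each free good $g$.

\emph{Capacity and budgets.} By \eqref{eq:good2}, a free good is used to extent
at most $0.975$. Tickets fit the ticket budgets by exactness. By
Lemma~\ref{lem:load}, a non-seller's expected share of $g$ as a free good is at
most $0.9w_g/n$, which fits her pool budget since $\eta\le1/12$. A seller's
expected share is at most $p_j(1-\eta)w_g/a_j=(1-\eta)w_g/n$. Hence
$\E_\nu y\le x$.

\emph{Values of sellers.} Since $|H^*|\le|R|$, \eqref{eq:outside} and
\eqref{eq:good2} give, for every seller $j$,
\[
\sum_{g\text{ free}}(1-w_g)\le|H^*\setminus R|+2K_1
\le|R\setminus H^*|+2K_1\le10^4K_1\le\eta a_j .
\]
By \eqref{eq:pool}, an unhappy seller therefore has
\[
u_j(y_j)\ge(1-\eta)b_j+\frac{1-\eta}{a_j}\bigl(W_j(0)-\eta a_jb_j\bigr).
\]
Lemma~\ref{lem:round}(b) and Lemma~\ref{lem:high}(b) give
$v_j(A_j)\ge\bigl((1-\eta)^2-\eta\bigr)\tau_j/2\ge(1/2-\eps)\TPS_j$.

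\emph{Values of non-sellers.} If $\mu_i\notin B_i$, the ticket alone is worth
at least $\TPS_i/6$. Suppose $\mu_i\in B_i$. By \eqref{eq:pool}, and allowing
for the excluded good $r_i$,
\[
u_i(y_i)\ge b_i+\frac{W_i(0)-b_i}{5c_i}.
\]
All entries of $y_i$ are multiples of $1/(5c_i)$, so
Lemma~\ref{lem:round}(c) gives $v_i(A_i)\ge W_i(0)/(5c_i)$. The set $B_i$
consists of the last $c_i$ goods of $T_i$. By \eqref{eq:tps},
\[
W_i(0)=W_i(c_i)-v_i(B_i)\ge\tfrac56c_i\TPS_i .
\]
Hence $v_i(A_i)\ge\TPS_i/6$.

Only an unhappy non-seller can receive less than $(1/2-\eps)\TPS_i$. By
\eqref{eq:good2}, there are at most $k$ of them in any outcome. A given
non-seller is unhappy with probability $a_i/n<5K_2/n\le k/n$.
\end{proof}

\subsection{Putting things together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:params}, $k=O(\eps^{-4}\log n)$. If $n\le k$ or $m<n$, use
Theorem~\ref{thm:mtw}; this choice does not depend on the reports. Otherwise,
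Proposition~\ref{prop:case1} or Proposition~\ref{prop:case2} applies at every
profile, and gives a lottery with the required ex-post guarantees (note that
$1/2-\eps\ge1/6$). In both cases the lottery implements the same rule $x$. By
Proposition~\ref{prop:truthful}, the mechanism is TIE and ex-ante envy-free.
\end{proof}

\subsection{Tightness of the constant $1/2$}

The following extends the example of~\cite{BEF22}, which is the case $s=0$.

\begin{proposition}\label{prop:half}
For every integer $0\le s<n/2$, there is an instance in which every allocation
gives at least $s+1$ agents at most $\frac n{2n-2s-1}$ of their TPS.
\end{proposition}
\begin{proof}
Take $m=2n-2s-1\ge n$ goods, each worth $1$ to everyone. Every TPS is $m/n$,
and at most $n-s-1$ agents can receive two or more goods.
\end{proof}

So for $s=o(n)$, no mechanism gives more than $1/2+o(1)$ of the TPS to all but
$s$ agents.

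\section{Necessity of cardinal probabilities}\label{sec:ordinal}

Say that a mechanism has an \emph{ordinal fractional rule} if its assignment
probabilities depend only on the agents' rankings, with ties broken by index.
The lottery that implements these probabilities may use the values freely.

\begin{proposition}\label{prop:ordinal}
Fix $\alpha,\beta\in(0,1)$. Suppose that, for infinitely many $n$ and all $m$,
a mechanism with an ordinal fractional rule gives every agent $\beta$ of her
TPS, and all but $o(n)$ agents $\alpha$ of their TPS, in every outcome. Then
\[
\beta\le\frac{1-2\alpha}{1-\alpha}.
\]
In particular, $\beta=1/6$ forces $\alpha\le5/11$, and $\alpha=\beta$ forces
$\alpha\le(3-\sqrt5)/2$.
\end{proposition}
\begin{proof}
Let $m=\lfloor n/\alpha\rfloor+1$, and let every agent value every good at $1$.
Every TPS is $m/n>1/\alpha$, so an agent with this valuation needs two goods to
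reach $\alpha$ of her TPS. Some agent $i$ has total probability less than one
on the first $n-1$ goods.

Raise her value for each of these goods to $m-n+1$. No ranking changes, so no
probability changes, and her TPS becomes $m-n+1$. In some outcome she receives
none of the first $n-1$ goods, and therefore at least $\beta(m-n+1)$ other
goods. Counting the goods in this outcome gives
\[
2\bigl(n-o(n)\bigr)+\beta(m-n+1)\le m .
\]
Dividing by $n$ and passing to the limit gives
$2+\beta(1/\alpha-1)\le1/\alpha$, which is the claim.
\end{proof}

The proof does not use truthfulness. In its instance, the agents with equal
values for all goods are sellers under our rule. Their payments give agent $i$
the extra probability on her high goods that an ordinal rule cannot provide.

\section{Discussion}

A TIE and ex-ante envy-free mechanism can give all but $O(\eps^{-4}\log n)$
agents a fraction of the TPS within $\eps$ of the best possible, while keeping
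the $1/6$ guarantee for everyone. Whether every agent can be given $1/2-o(1)$,
or even $n/(2n-1)$, remains open.

Our results narrow this question in two ways. By
Proposition~\ref{prop:ordinal}, a positive answer needs a cardinal fractional
rule. By Proposition~\ref{prop:case1} and \eqref{eq:outside}, our rule already
gives $1/2-\eps$ to every agent, except on profiles where the top sets differ
from one common set in only $O(\eps^{-3}\log n)$ goods on average. It would
also be interesting to compute our lottery in polynomial time, and to make the
number of exceptions independent of $n$.

\end{document}
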